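\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\stem}{stem}
\DeclareMathOperator{\ssucc}{succ}
\DeclareMathOperator{\Col}{Col}

\newcommand{\seq}[2]{\langle #1 : #2 \rangle}
\newcommand{\ZFC}{\textup{\textsf{ZFC}}}
\newcommand{\DUP}{\textup{\textsf{DUP}}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\MS}{\mathcal{MS}}
\newcommand{\cU}{\mathcal U}
\newcommand{\R}{\mathbb R}
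\renewcommand{\P}{\mathbb P}

\title{On Dominating $\kappa$-Reals of Minimal Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khomskii, Koelbing, Laguzzi, and Wohofsky asked whether every ${<}\kappa$-distributive forcing, or at least every ${<}\kappa$-closed one, that adds a dominating $\kappa$-real must add a Cohen $\kappa$-real. We show that the answer is positive at successor cardinals $\kappa=\kappa^{<\kappa}$, and at every regular uncountable $\kappa$ if $V=L$. Starting from a supercompact cardinal, we then show that it can be negative: there can be a ${<}\kappa$-closed, cofinality-preserving forcing that adds a dominating $\kappa$-real of minimal degree and no Cohen $\kappa$-real.
\end{abstract}

\maketitle

\section{Introduction}

Laver forcing \cite{Laver1976} adds a dominating real and very little else. It adds no Cohen real, and Gray proved that its generic real has minimal degree \cite{Gray}. Much of the theory of tree forcings survives when $\omega$ is replaced by a regular uncountable cardinal $\kappa$, as Kanamori showed for Sacks forcing \cite{Kanamori}, but these properties of Laver forcing have resisted generalization. Brendle, Brooke-Taylor, Friedman, and Montoya asked for a forcing that adds a dominating $\kappa$-real and no Cohen $\kappa$-real \cite{BBFM}. The natural candidates fail (see \cite{Laguzzi,Vlugt}), and Khomskii, Koelbing, Laguzzi, and Wohofsky found a general reason \cite{KKLW}: the suprema of consecutive $\omega$-blocks of the generic can be steered into prescribed stationary sets, so they code a Cohen $\kappa$-real. Assuming $\kappa^{<\kappa}=\kappa$, they obtained a Cohen $\kappa$-real from every ${<}\kappa$-distributive forcing with limit-closed trees, closed under restriction to nodes, for which some ground model continuous function maps the generic to a dominating $\kappa$-real.

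Their paper leaves open whether \emph{every} ${<}\kappa$-distributive forcing that adds a dominating $\kappa$-real adds a Cohen $\kappa$-real, and whether this holds at least for ${<}\kappa$-closed forcings \cite[Question 5.1]{KKLW}. We will show that both statements are independent of $\ZFC$, given the consistency of a supercompact cardinal. They hold if $\kappa=\kappa^{<\kappa}$ is a successor, and they hold for all $\kappa$ in $L$ (Theorem~\ref{thm-L}). In the other direction, there is consistently an inaccessible $\kappa$ with a ${<}\kappa$-closed, cofinality-preserving forcing that adds a dominating $\kappa$-real $d$ such that every new $\kappa$-real generates $V[d]$ (Theorem~\ref{thm-main}). This excludes Cohen $\kappa$-reals, and it gives a higher analogue of Gray's theorem.

Our method comes from Levine's work on minimal collapses \cite{Levine}. Levine uses a Namba forcing of uncountable height, made closed by drawing its splitting sets from a closed family of positive sets. Minimality is proved by a sweeping argument, in which one runs through the successors of a node and gives each of them a value of the relevant name that has not been used yet. We use tall trees whose successors are selected by the elements of a large set $I$ carrying a $\kappa$-complete ultrafilter. Two changes are needed. First, to preserve cofinalities, the generic must not remember the elements of $I$. Each $i\in I$ therefore contributes only a bounded piece of a club $C_i\subseteq\kappa$. Such a piece can be long, and it is added in a single step, which is how we avoid the theorems of \cite{KKLW}. Second, in Levine's setting an unused value is available for reasons of cardinality. Here each successor needs an open set of values, and an early choice might take everything that was available to a later successor. We prepare $\kappa$ options for every possible history of the sweep, and then use the ultrafilter to find options that harm almost no successor.

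For Laver-type forcings on $\omega$, it is known that properties of ultrafilters control Cohen reals and minimality \cite{BS,JS}. The property that we need at $\kappa$ is obtained by Radin forcing \cite{Radin}. That part of the paper adapts three known arguments: Mitchell's use of repeat points to preserve measurability \cite{Mitchell}, Woodin's proof that $\diamondsuit_\kappa$ can fail at an inaccessible (see \cite[Section 3]{BenNeria}), and Ben-Neria's analysis of the clubs in a Radin extension \cite{BenNeria}. We have not tried to optimize the large cardinal hypothesis.

\subsection{Definitions and Notation}

Our background reference is \cite{Jech}. Throughout, $\kappa$ is regular and uncountable, clubs are clubs in $\kappa$, and $q\le p$ means that $q$ is stronger than $p$. A forcing is \emph{${<}\kappa$-closed} if descending sequences of length less than $\kappa$ have lower bounds, and \emph{${<}\kappa$-distributive} if it adds no sequences of ordinals of length less than $\kappa$.

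A \emph{$\kappa$-real} is an element of ${}^\kappa\kappa$. It is \emph{dominating} over $V$ if it is at least as large as each $f\in{}^\kappa\kappa\cap V$ on a final segment of $\kappa$. It is \emph{Cohen} over $V$ if it belongs to ${}^\kappa2$ and has an initial segment in every dense open subset of ${}^{<\kappa}2$ from $V$. A club $C$ is \emph{dominating} over $V$ if $C\setminus E$ is bounded for every club $E\in V$. As long as $\kappa$ remains regular, the closure points of a dominating $\kappa$-real form a dominating club, and a dominating club $C$ gives the dominating $\kappa$-real $\alpha\mapsto\min(C\setminus(\alpha+1))$. For distinct $z,z'\in{}^\kappa2$, let $\Delta(z,z')$ be the least ordinal at which they differ.

\begin{definition}\
\begin{enumerate}
\item A \emph{node} is a nonempty closed bounded subset of $\kappa$.
\item We write $s\sqsubseteq t$, and say that $t$ \emph{extends} $s$, if $s=t\cap(\max s+1)$.
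\item The \emph{limit} of a $\sqsubseteq$-increasing sequence of fewer than $\kappa$ nodes is the closure of their union. It is the least node extending all of them.
\item If $T$ is a set of nodes and $s\in T$, then $\ssucc_T(s)$ is the set of $\sqsubseteq$-minimal proper extensions of $s$ in $T$.
\item The $\nu$th \emph{level} of $T$ consists of those $s\in T$ whose proper initial segments in $T$ have order type $\nu$.
\end{enumerate}
\end{definition}

\section{Results}

\subsection{Cohen Reals at Successor Cardinals and in $L$}

We begin with the positive answers. At a successor cardinal, bounding a function confines each of its values to a set of fixed size less than $\kappa$, a point exploited by Hyttinen \cite{Hyttinen}. We combine this with the diagonal trick from Kunen's proof that $\diamondsuit^-$ implies $\diamondsuit$.

\begin{proposition}\label{prop-successor}
Suppose $\kappa=\nu^+=2^\nu$. Every ${<}\kappa$-distributive extension $V[G]$ that contains a dominating $\kappa$-real contains a Cohen $\kappa$-real.
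\end{proposition}

\begin{proof}
Let $d$ be dominating. The two models have the same $\nu$-sequences of elements of ${}^{<\kappa}2$. Enumerate them in $V$, without repetition, as $\seq{v^\alpha}{\alpha<\kappa}$. Write $v\prec w$ if $v(\eta)\subsetneq w(\eta)$ for all $\eta<\nu$.

In $V[G]$ we build a $\prec$-increasing sequence $\seq{w^\xi}{\xi<\kappa}$, starting anywhere and taking coordinatewise unions at limits. Given $w^\xi=v^\alpha$, let $\seq{u^\eta}{\eta<\nu}$ be a list of $\prec$-extensions of $w^\xi$ that includes all those of the form $v^\beta$ with $\beta\le d(\alpha)$. Put $w^{\xi+1}(\eta)=u^\eta(\eta)$. At the end, let $c_\eta=\bigcup_{\xi<\kappa}w^\xi(\eta)$.

Suppose that no $c_\eta$ is Cohen, and choose dense open sets $D_\eta\in V$ witnessing this. The sequence $\seq{D_\eta}{\eta<\nu}$ is in $V$, so its intersection $D$ is a dense open set in $V$. Take $f\in V$ such that, for all $\alpha$, $v^{f(\alpha)}$ is a $\prec$-extension of $v^\alpha$ with every coordinate in $D$. The $w^\xi$ are distinct, so some $w^\xi=v^\alpha$ satisfies $f(\alpha)\le d(\alpha)$. Then $v^{f(\alpha)}$ was listed as some $u^\eta$ at stage $\xi$. Hence $w^{\xi+1}(\eta)$ is an initial segment of $c_\eta$ in $D_\eta$, a contradiction.
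\end{proof}

The principle $\diamondsuit^*(\kappa\cap\cof(\omega))$ provides families $\mathcal A_\delta\subseteq P(\delta)$ with $|\mathcal A_\delta|\le|\delta|$ such that, for every $A\subseteq\kappa$, we have $A\cap\delta\in\mathcal A_\delta$ for all $\delta$ of cofinality $\omega$ in some club.

\begin{proposition}\label{prop-diamond}
Suppose $\kappa$ is inaccessible and $\diamondsuit^*(\kappa\cap\cof(\omega))$ holds. Every ${<}\kappa$-distributive extension that contains a dominating $\kappa$-real contains a Cohen $\kappa$-real.
\end{proposition}

\begin{proof}
After coding, we can assume that each $\mathcal A_\delta$ is a nonempty family of functions $\delta\to{}^{<\kappa}2$, and that these families guess the restrictions of every $f:\kappa\to{}^{<\kappa}2$ in $V$. In the extension, let $C$ be a dominating club. Choose an increasing sequence of disjoint intervals $[\gamma_\xi,\delta_\xi)$ for $\xi<\kappa$ such that $\delta_\xi\in C$, $\cf(\delta_\xi)=\omega$, and $|C\cap[\gamma_\xi,\delta_\xi)|=|\delta_\xi|$. Enumerate $\mathcal A_{\delta_\xi}$ as $\{f_\alpha:\alpha\in C\cap[\gamma_\xi,\delta_\xi)\}$. Take $c\in{}^\kappa2$ such that $(c\rest\alpha)\cat f_\alpha(\alpha)\subseteq c$ whenever $f_\alpha$ is defined and
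\[
\alpha+\dom(f_\alpha(\alpha))\le\min(C\setminus(\alpha+1)).
\]
These requirements concern disjoint parts of $c$, so they can all be met.

Let $D\in V$ be dense open. By inaccessibility there is $f\in V$ such that $w\cat f(\alpha)\in D$ for all $\alpha<\kappa$ and $w\in{}^\alpha2$. If $\xi$ is large enough, then $f\rest\delta_\xi=f_\alpha$ for some $\alpha\in C\cap[\gamma_\xi,\delta_\xi)$, and the displayed inequality holds because $C$ is dominating. So $c$ has an initial segment in $D$.
\end{proof}

\begin{theorem}\label{thm-L}
If $V=L$, then for every regular uncountable $\kappa$, every ${<}\kappa$-distributive forcing that adds a dominating $\kappa$-real adds a Cohen $\kappa$-real.
\end{theorem}

\begin{proof}
Proposition~\ref{prop-successor} covers successor cardinals. For inaccessible $\kappa$, the hypothesis of Proposition~\ref{prop-diamond} holds by an argument of Jensen and Kunen \cite{JK}, which we recall. If $\cf(\delta)=\omega$, let $\mathcal A_\delta=P(\delta)\cap L_\eta$, where $\eta<|\delta|^+$ is least such that $L_\eta$ contains a cofinal map $\omega\to\delta$. Given $A\subseteq\kappa$, for club many $\delta$ there is $N\prec L_{\kappa^+}$ with $A\in N$ and $N\cap\kappa=\delta$. The transitive collapse $L_\gamma$ of $N$ contains $A\cap\delta$ and regards $\delta$ as regular and uncountable. If $\cf(\delta)=\omega$, it follows that $\gamma<\eta$ and $A\cap\delta\in\mathcal A_\delta$.
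\end{proof}

\subsection{Obtaining a Dominating Ultrafilter}

The following principle plays the role that the Laver Ideal Property plays in \cite{Levine}. When an ultrafilter $\cU$ on a set $I$ is understood, \emph{for most $i$} means for all $i$ in some member of $\cU$.

\begin{definition}
The \emph{Dominating Ultrafilter Property} $\DUP(\kappa)$ holds if $\kappa$ is inaccessible and there are a $\kappa$-complete ultrafilter $\cU$ on a set $I$ and clubs $\seq{C_i}{i\in I}$ such that:
\begin{enumerate}
\item[(D1)] for every club $C$, we have $C_i\subseteq C$ for most $i$;
\item[(D2)] for every sequence $\seq{e_i}{i\in I}$ of $\kappa$-reals there is a $\kappa$-real $g$ such that, for most $i$, we have $e_i(\alpha)\ne g(\alpha)$ for all $\alpha<\kappa$.
\end{enumerate}
\end{definition}

In (D2), the domain and the codomain of the functions can be replaced by any sets of size $\kappa$.

We recall what we need about Radin forcing. A \emph{measure sequence} has the form $u=\langle\kappa(u)\rangle\cat\seq{u(\tau)}{\tau<\lh(u)}$, where for some elementary $k:V\to M$ with critical point $\kappa(u)$,
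\[
u(\tau)=\{A\subseteq V_{\kappa(u)}:u\rest\tau\in k(A)\}.
\]
Here $u\rest\tau=\langle\kappa(u)\rangle\cat\seq{u(\sigma)}{\sigma<\tau}$ is required to be in $M$. For inaccessible $\alpha$, we count $\langle\alpha\rangle$ as a measure sequence of length $0$. Let $F(u)=\bigcap_{\tau<\lh(u)}u(\tau)$, with $F(\langle\alpha\rangle)=\{\emptyset\}$. Let $\MS$ be the largest class of measure sequences such that $\MS\cap V_{\kappa(u)}\in F(u)$ for all $u\in\MS$ of positive length.

For $U\in\MS$, a condition in $\R_U$ is a sequence $\langle(u_0,A_0),\dots,(u_n,A_n)\rangle$ such that $u_n=U$, $u_m\in\MS$, $A_m\subseteq\MS$, $A_m\in F(u_m)$, and $(u_m,A_m)\in V_{\kappa(v)}$ whenever $m<n$ and $v\in A_{m+1}\cup\{u_{m+1}\}$. A \emph{direct extension} shrinks the sets $A_m$. A general extension may also insert, just before the $m$th pair, finitely many pairs $(v,B)$ with $v\in A_m$ and $B\subseteq A_m$. We write conditions as $\ell\cat(U,A)$ and call $\ell$ the \emph{lower part}. If $H$ is generic, then $\MS_H$ is the set of measure sequences that occur as first coordinates in lower parts of conditions in $H$.

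\begin{fact}\label{fact-radin}
If $j:V\to M$ has critical point $\kappa$, $V_{\kappa+2}\subseteq M$, and ${}^\kappa M\subseteq M$, then $j$ generates a member of $\MS$ of each length less than $(2^\kappa)^+$. If $U\in\MS$, $\kappa(U)=\kappa$, $\cf(\lh(U))>\kappa$, and $H$ is $\R_U$-generic, then the following hold.
\begin{enumerate}
\item $F(U)$ is $\kappa$-complete and normal: if $A_y\in F(U)$ for all $y\in V_\kappa$, then $\{u:\forall y\in V_{\kappa(u)}\ u\in A_y\}\in F(U)$.
\item Given a condition and a statement of the forcing language, some direct extension of the condition decides the statement.
\item If $p\in\R_u$ and $p\cat r\in\R_U$, then $\R_U$ below $p\cat r$ is the product of $\R_u$ below $p$ and $\R_U$ below $r$.
\item $\kappa$ is inaccessible in $V[H]$. For $A\subseteq V_\kappa$ in $V$, the set $\{\kappa(u):u\in A\cap\MS_H\}$ is unbounded in $\kappa$ if and only if $A\in U(\tau)$ for some $\tau$.
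\item For every club $C\in V[H]$ there is $\Gamma\in V$ such that $\Gamma\in U(\tau)$ for all sufficiently large $\tau<\lh(U)$, and $\{\kappa(u):u\in\Gamma\cap\MS_H\}\setminus C$ is bounded.
\end{enumerate}
\end{fact}

Item (5) is due to Ben-Neria \cite[Section 2]{BenNeria} and is stated explicitly in \cite[Section 2.2]{BNZ}. For the rest, see \cite[Section 5.1]{Gitik}.

\begin{lemma}\label{lem-getDUP}
If $\kappa$ is supercompact and $2^\kappa$ is singular, then some Radin forcing forces $\DUP(\kappa)$.
\end{lemma}

\begin{proof}
Let $\lambda=2^\kappa$, let $j:V\to M$ witness that $\kappa$ is $2^\lambda$-supercompact, and let $u^j$ be the measure sequence of length $\lambda^+$ generated by $j$. Since $V_\kappa$ has only $\lambda$ subsets, there is a least $\rho<\lambda^+$ with $u^j(\rho)\subseteq\bigcup_{\tau<\rho}u^j(\tau)$. Put $U=u^j\rest\rho$ and $\R=\R_U$. Taking complements, we see that $F(U)\subseteq u^j(\rho)$, that is,
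\begin{equation}\label{eq-repeat}
U\in j(A)\quad\text{for all }A\in F(U).
\end{equation}
For $\tau<\rho$, use the minimality of $\rho$ to choose $X_\tau\in U(\tau)\setminus\bigcup_{\sigma<\tau}U(\sigma)$.

Let $\mu=\cf(\rho)$. Then $\mu<\lambda$, because $\lambda$ is singular. We also have $\mu>\kappa$. Otherwise take $\seq{\tau_\xi}{\xi<\kappa}$ in $\rho$ such that every $\tau<\rho$ is at most some $\tau_\xi$, and consider
\[
A=\{u\in\MS\cap V_\kappa:\forall\xi<\kappa(u)\ \exists\sigma<\lh(u)\ \ X_{\tau_\xi}\cap V_{\kappa(u)}\in u(\sigma)\}.
\]
We have $A\in u^j(\tau)$ if and only if $\tau>\tau_\xi$ for all $\xi<\kappa$. So $A$ belongs to $u^j(\rho)$ and to no earlier measure, contrary to the choice of $\rho$. Thus Fact~\ref{fact-radin} applies to $U$. Let $H$ be $\R$-generic.

\begin{claim}\label{claim-base}
In $V[H]$ there are clubs $\seq{E_\xi}{\xi<\mu}$ such that every club contains one of them.
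\end{claim}

\begin{proof}
For $\tau<\rho$, let $D_\tau$ be the closure in $\kappa$ of $\{\kappa(u):u\in X_\tau\cap\MS_H\}$. This is a club by Fact~\ref{fact-radin}(4). Given a club $C$, take $\Gamma$ as in Fact~\ref{fact-radin}(5). For all sufficiently large $\tau$, the set $X_\tau\setminus\Gamma$ belongs to no measure of $U$, so $D_\tau\setminus C$ is bounded. We can therefore use the sets $D_\tau\setminus\beta$, where $\beta<\kappa$ and $\tau$ ranges over a cofinal subset of $\rho$ of order type $\mu$.
\end{proof}

Let $I=([\mu]^{<\kappa})^V$. By Solovay's theorem, $\mu^{<\kappa}=\mu$ for regular $\mu$ above a strongly compact $\kappa$ \cite{Solovay}, so $|I|=\mu$. For $i\in I$ put $C_i=\bigcap_{\xi\in i}E_\xi$, with $C_\emptyset=\kappa$. Let $a=j[\mu]$, and note that $a\in j(I)$.

Call a condition $r=\langle(j(U),B)\rangle$ of $j(\R)$ a \emph{tail} if $U\in V_{\kappa(v)}$ for all $v\in B$ and $B\subseteq j(A)$ for all $A\in F(U)$. Since $M$ is closed under $\lambda$-sequences and $\lambda<j(\kappa)$, tails exist, and any $\lambda$ tails have a common extension that is a tail. By \eqref{eq-repeat} and the equality $j(A)\cap V_\kappa=A$,
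\begin{equation}\label{eq-below}
p\cat r\le j(p)\quad\text{for all }p\in\R\text{ and all tails }r.
\end{equation}
All forcing with $j(\R)$ is over $M$. Say that a tail $r$ \emph{reduces} a statement $\varphi$ if the set of $p\in\R$ such that $p\cat r$ decides $\varphi$ is dense. By Fact~\ref{fact-radin}(2) in $M$, and because $|\R|=\lambda$, every tail can be extended to a tail that reduces any $\kappa$ given statements.

For a name $\dot Y$ for a subset of $I$, put $\dot Y^H$ into $\cU$ if $p\cat r\Vdash a\in j(\dot Y)$ for some $p\in H$ and some tail $r$. By \eqref{eq-below}, this does not depend on the name, and it defines a proper filter. It is an ultrafilter because every statement can be reduced. We will use the following observation:
\begin{equation}\label{eq-reduce}
\text{if $r$ reduces ``$a\in j(\dot Y)$'' and }p\Vdash\dot Y\in\dot\cU,\text{ then }p\cat r\Vdash a\in j(\dot Y).
\end{equation}
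Indeed, there is no $p'\le p$ with $p'\cat r\Vdash a\notin j(\dot Y)$. So $p'\cat r\Vdash a\in j(\dot Y)$ for densely many $p'\le p$, and Fact~\ref{fact-radin}(3) applies.

Suppose that $\beta<\kappa$ and $p$ forces $\dot Y_\xi\in\dot\cU$ for all $\xi<\beta$. By \eqref{eq-reduce} and $j(\beta)=\beta$, some $p\cat r$ forces $a\in j(\bigcap_{\xi<\beta}\dot Y_\xi)$. Hence $\cU$ is $\kappa$-complete. It contains $\{i:\xi\in i\}$ for each $\xi<\mu$, so (D1) follows from Claim~\ref{claim-base}.

For (D2) we use the unbounded set $S=\{\alpha:\langle\alpha\rangle\in\MS_H\}$. The next claim, which is proved in $V$, is a version of Woodin's argument against $\diamondsuit_\kappa$.

\begin{claim}\label{claim-woodin}
Let $\dot e$ be a name for a function from $\dot S$ to $({}^{<\kappa}2)^V$. For all but at most $\kappa$ many $x\in{}^\kappa2$ there is $A\in F(U)$ with the following property. Every condition $\ell\cat(U,A')$ with $A'\subseteq A$ forces that $\dot e(\alpha)\ne x\rest\alpha$ for all $\alpha\in\dot S$ above the critical points occurring in $\ell$.
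\end{claim}

\begin{proof}
Write $\bar\alpha$ for the pair $(\langle\alpha\rangle,\emptyset)$. For a lower part $\ell$, let $Y(\ell,x)$ be the set of $\langle\alpha\rangle$ such that some condition with lower part $\ell\cat\bar\alpha$ forces $\dot e(\alpha)=x\rest\alpha$. Conditions with the same lower part are compatible, so $Y(\ell,x)\cap Y(\ell,x')$ is bounded if $x\ne x'$. There are $\kappa$ lower parts. Hence for all but at most $\kappa$ many $x$, none of the sets $Y(\ell,x)$ is in $U(0)$. Fix such an $x$. The other measures of $U$ concentrate on sequences of positive length, so the complement of each $Y(\ell,x)$ is in $F(U)$.

If $\ell\cat\bar\alpha$ is a lower part and $\langle\alpha\rangle\notin Y(\ell,x)$, then Fact~\ref{fact-radin}(2) gives a condition
\[
\ell_\alpha\cat\bar\alpha\cat(U,A_{\ell,\alpha})\Vdash\dot e(\alpha)\ne x\rest\alpha,
\]
where $\ell_\alpha$ is obtained by shrinking the sets in $\ell$. Let $A\in F(U)$ be the diagonal intersection of the sets $A_{\ell,\alpha}$ and the complements of the sets $Y(\ell,x)$.

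If $A$ did not work, some condition $\ell\cat\bar\alpha\cat q$ with $\langle\alpha\rangle\in A$ and $q\le\langle(U,A)\rangle$ would force $\dot e(\alpha)=x\rest\alpha$. By the choice of $A$, we would have $\langle\alpha\rangle\notin Y(\ell,x)$ and $q\le\langle(U,A_{\ell,\alpha})\rangle$. Then $\ell_\alpha\cat\bar\alpha\cat q$ would force both the equality and its negation.
\end{proof}

It suffices to verify (D2) for a sequence $\seq{e_i}{i\in I}\in V[H]$ of functions from $S$ to $({}^{<\kappa}2)^V$. Let $e_\infty(\alpha)$ be the value that $e_i(\alpha)$ takes for most $i$ if there is one, and $\emptyset$ otherwise. In $V$, choose names $\dot e_i$ for $i\in I\cup\{\infty\}$ that are forced to fit these descriptions. Since $|I|=\mu<\lambda$, a single $x\in{}^\kappa2\cap V$ satisfies Claim~\ref{claim-woodin} for all of these names. Choose the corresponding sets $A_i$ in $V$. By genericity there is $p=\ell\cat(U,A)\in H$ with $A\subseteq A_\infty$. Fix $\beta<\kappa$ above the critical points in $\ell$.

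For $\alpha\in[\beta,\kappa)$, let $\dot Y_\alpha$ name the set of $i$ such that $\alpha\notin S$ or $e_i(\alpha)\ne x\rest\alpha$. Let $\dot Y$ name the intersection of these sets. The choice of $A_\infty$ ensures that $p\Vdash\dot Y_\alpha\in\dot\cU$ for each $\alpha$. Take a tail $r=\langle(j(U),B)\rangle$ that reduces all the statements ``$a\in j(\dot Y_\alpha)$'' and satisfies $B\subseteq j(\seq{A_i}{i\in I})(a)$. Writing $\dot e^*=j(\seq{\dot e_i}{i\in I})(a)$, we have
\[
p\cat r\Vdash\forall\alpha\in j(\dot S)\setminus\beta\ \ \big(\dot e^*(\alpha)\ne j(x)\rest\alpha\big).
\]
For $\alpha<\kappa$ this follows from \eqref{eq-reduce}. The ordinal $\kappa$ is forced to be outside $j(\dot S)$, because $U$ has positive length. For $\alpha>\kappa$ it follows by elementarity from the choice of the sets $A_i$, since $p$ is the lower part of $p\cat r$.

Thus $p\cat r\Vdash a\in j(\dot Y)$, and so $\dot Y^H\in\cU$. Put $g(\alpha)=x\rest\alpha$ for $\alpha\in S\setminus\beta$, and choose any $g(\alpha)\ne e_\infty(\alpha)$ for $\alpha\in S\cap\beta$. By $\kappa$-completeness, $g$ is everywhere different from $e_i$ for most $i$.
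\end{proof}

\subsection{A Higher Laver Forcing}

We will define the forcing in one model and use it over a slightly larger one, in which it has size $\kappa^+$. So for this subsection, up to Theorem~\ref{thm-main}, let $\cU$ and $\seq{C_i}{i\in I}$ witness $\DUP(\kappa)$ in a model $V_0$. Let $V$ be a generic extension of $V_0$, possibly trivial, with no new $\kappa$-sequences of elements of $V_0$. We work in $V$. Note that (D1) still holds, and that $\cU$ is still closed under intersections of size less than $\kappa$. Every function on $I$ that we use will be chosen in $V_0$.

\begin{definition}
The conditions in $\P$ are the pairs $p=(T_p,\seq{b^s_p}{s\in T_p})\in V_0$ such that:
\begin{enumerate}
\item $T_p$ is a set of nodes with a $\sqsubseteq$-least element, denoted $\stem(p)$;
\item $T_p$ is closed under limits of increasing sequences of length less than $\kappa$;
\item for each $s\in T_p$, $b^s_p$ is a function from $I$ to nodes such that, for most $i$,
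\[
b^s_p(i)\in\ssucc_{T_p}(s)\quad\text{and}\quad b^s_p(i)\setminus s\subseteq C_i.
\]
\end{enumerate}
We call $b^s_p$ the \emph{guide} of $p$ at $s$, and we write $\ssucc_p$ for $\ssucc_{T_p}$. Let $q\le p$ if $T_q\subseteq T_p$ and, for each $s\in T_q$, we have $b^s_p(i)\sqsubseteq b^s_q(i)$ for most $i$. Let $q\le^*p$ if in addition $\stem(q)=\stem(p)$.
\end{definition}

For an example, take all nodes extending $\{0\}$, and let the guide at $s$ send $i$ to $s\cup\{\min(C_i\setminus(\max s+1))\}$. By (D1), the maxima of the nodes in $\ssucc_p(s)$ are always unbounded in $\kappa$, so $|\ssucc_p(s)|=\kappa$.

There are two basic ways to strengthen a condition $p$. For $t\in T_p$, let $p\rest t$ consist of the nodes of $T_p$ that extend $t$. For a club $C$, let $p[C]$ consist of the nodes $t\in T_p$ with $t\setminus\stem(p)\subseteq C$. In both cases we keep the guides of $p$. By (D1), $p[C]$ is a condition, and $p[C]\le^*p$.

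\begin{proposition}\label{prop-closed}
$\P$ is ${<}\kappa$-closed. More precisely, a descending sequence $\seq{p_\xi}{\xi<\delta}$ with $0<\delta<\kappa$ has a lower bound $\bigwedge_{\xi<\delta}p_\xi$ whose tree is $\bigcap_{\xi<\delta}T_{p_\xi}$ and whose stem is the limit of the stems of the $p_\xi$.
\end{proposition}

\begin{proof}
The sequence is in $V_0$, so we can work there. The set $T=\bigcap_{\xi<\delta}T_{p_\xi}$ is closed under limits. Each $T_{p_\xi}$ contains a final segment of the sequence of stems, and hence its limit. This limit is the least element of $T$.

Let $s\in T$. By $\kappa$-completeness, for most $i$ the sequence $\seq{b^s_{p_\xi}(i)}{\xi<\delta}$ is $\sqsubseteq$-increasing and each of its terms is as in clause (3). For these $i$, let $b^s(i)$ be its limit. Then $b^s(i)\in T$ as before, and $b^s(i)\setminus s\subseteq C_i$ because $C_i$ is closed. Suppose that $t\in T$ properly extends $s$ and $t\sqsubseteq b^s(i)$. For each $\xi$, the node $t$ is in $T_{p_\xi}$ and is comparable with $b^s_{p_\xi}(i)\in\ssucc_{p_\xi}(s)$, so it extends $b^s_{p_\xi}(i)$. Hence $t=b^s(i)$. This shows that $b^s(i)\in\ssucc_T(s)$, so the functions $b^s$ can serve as guides.
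\end{proof}

If $G$ is $\P$-generic over $V$, let $C_G=\bigcup_{p\in G}\stem(p)$.

\begin{proposition}\label{prop-generic}
$C_G$ is a dominating club. If $p\in G$, then the initial segments of $C_G$ in $T_p$ form a continuous sequence $\seq{t_\nu}{\nu<\kappa}$ with union $C_G$ such that $t_{\nu+1}\in\ssucc_p(t_\nu)$ and $p\rest t_\nu\in G$ for all $\nu$.
\end{proposition}

\begin{proof}
The stems of the conditions in $G$ are pairwise comparable, and by density their maxima are unbounded. So $C_G$ is a club. The condition $p[C]$ forces $C_G\setminus\stem(p)\subseteq C$, so $C_G$ is dominating. Let $p\in G$. The stems of the extensions of $p$ in $G$ are arbitrarily long initial segments of $C_G$ in $T_p$. Since $T_p$ is closed under limits, this gives the sequence. For each $\nu$ there is $q\le p$ in $G$ with $t_\nu\sqsubseteq\stem(q)$, and then $q\le p\rest t_\nu$.
\end{proof}

The next lemma lets us work separately above each value of a guide and then combine the results.

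\begin{lemma}\label{lem-step}
Let $p\in\P$ have stem $s$, and let $D$ be a set of extensions of $p$.
\begin{enumerate}
\item Suppose that for most $i$ there is $q\in D$ with $b^s_p(i)\sqsubseteq\stem(q)$ and $\stem(q)\setminus s\subseteq C_i$. Then there is $p'\le^*p$ such that $p'\rest t\in D$ for all $t\in\ssucc_{p'}(s)$.
\item The hypothesis of \textup{(1)} holds if $D$ is dense below $p$.
\item If $|Y|<\kappa$ and $p\Vdash\dot y\in Y$, then some $p'\le^*p$ decides $\dot y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $B$ be the set of $\sqsubseteq$-minimal elements of $\{\stem(q):q\in D\}\setminus\{s\}$. For $t\in B$, choose $q_t\in D$ with stem $t$. Since $|B|\le\kappa$, the sequence $\seq{q_t}{t\in B}$ is in $V_0$. For most $i$, the stem given by the hypothesis has an initial segment $t\in B$. This node is in $T_p\setminus\{s\}$ and is comparable with $b^s_p(i)$, so
\[
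b^s_p(i)\sqsubseteq t\quad\text{and}\quad t\setminus s\subseteq C_i.
\]
In $V_0$, choose a function $b$ such that, for most $i$, $b(i)$ is a member of $B$ with these two properties. Let $p'$ have the tree $\{s\}\cup\bigcup_{t\in B}T_{q_t}$, the guide $b$ at $s$, and the guides of the $q_t$ elsewhere. The members of $B$ are pairwise incomparable, so $p'$ is a condition, and it is as required.

For (2), take $q\in D$ below $(p\rest b^s_p(i))[C_i]$.

For (3), apply (1) and (2) to the set of extensions of $p$ that decide $\dot y$. By $\kappa$-completeness, $p'\rest b^s_{p'}(i)$ decides the same value for most $i$. Remove from $p'$ the successors of $s$ that give other values, together with all their extensions. What remains is a condition, and it forces that value by Proposition~\ref{prop-generic}.
\end{proof}

\begin{lemma}[Fusion]\label{lem-fusion}
Let $p\in\P$. Suppose that for each $\nu<\kappa$, every extension of $p$ has a $\le^*$-extension in $D_\nu\subseteq\P$. Then there is $q\le^*p$ such that, for every $\nu$ and every $s$ on the $\nu$th level of $T_q$, some $r_s\in D_\nu$ satisfies $q\rest s\le^*r_s$ and $\ssucc_q(s)=\ssucc_{r_s}(s)$.
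\end{lemma}

\begin{proof}
By recursion on $\nu$ we define a set $L_\nu$ of pairwise incomparable nodes and, for $s\in L_\nu$, a condition $r_s\in D_\nu$ with stem $s$. Let $L_0=\{\stem(p)\}$ and choose $r_{\stem(p)}\le^*p$. Let $L_{\nu+1}=\bigcup_{s\in L_\nu}\ssucc_{r_s}(s)$, and for $t\in\ssucc_{r_s}(s)$ choose $r_t\le^*r_s\rest t$. If $\nu$ is a limit, let $L_\nu$ consist of the limits of all increasing sequences $\seq{s_\xi}{\xi<\nu}$ with $s_\xi\in L_\xi$. If $t$ is such a limit, then it determines the sequence, and $\bigwedge_{\xi<\nu}r_{s_\xi}$ has stem $t$. Choose $r_t$ to be a $\le^*$-extension of this condition.

Put $T_q=\bigcup_{\nu<\kappa}L_\nu$ and $b^s_q=b^s_{r_s}$. The construction uses $\kappa$ conditions, so $q\in V_0$. The levels of $T_q$ are the sets $L_\nu$, and $T_q$ is closed under limits, so $q\in\P$. If $s\sqsubseteq t$ are in $T_q$, then $r_t\le r_s$. It follows that $q\rest s\le^*r_s$.
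\end{proof}

\begin{proposition}\label{prop-reading}
Every function $f:\kappa\to\mathrm{Ord}$ in $V[G]$ belongs to $V[C_G]$, and its range is contained in a set in $V$ that has size at most $\kappa$ in $V$.
\end{proposition}

\begin{proof}
Let $\dot f$ be a name for such a function. Let $D_\nu$ be the set of $r$ such that $r\rest t$ decides $\dot f(\nu)$ for all $t\in\ssucc_r(\stem(r))$. By Lemmas~\ref{lem-step} and~\ref{lem-fusion} and genericity, there is $q\in G$ such that $q\rest t$ decides $\dot f(\nu)$ whenever $t$ is on level $\nu+1$ of $T_q$. Both assertions now follow from Proposition~\ref{prop-generic}, since $|T_q|=\kappa$.
\end{proof}

We have not yet used (D2). It drives the sweeping argument in Claim~\ref{claim-sweep} below.

\begin{lemma}\label{lem-minimal}
If $x\in V[G]\setminus V$ is a set of ordinals, then $C_G\in V[x]$.
\end{lemma}

\begin{proof}
Identify $x$ with its characteristic function on some ordinal $\theta\ge\kappa$. We work below a condition in $G$ that forces $\dot x:\theta\to2$ and $\dot x\notin V$. Say that two conditions \emph{conflict} if they decide $\dot x(\alpha)$ in opposite ways for some $\alpha<\theta$. Every condition has two conflicting extensions.

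\begin{claim}\label{claim-sweep}
Let $p$ have stem $s$. There is $p'\le^*p$ such that $p'\rest t$ and $p'\rest t'$ conflict whenever $t,t'\in\ssucc_{p'}(s)$ extend distinct members of $\ssucc_p(s)$.
\end{claim}

\begin{proof}
Enumerate $\ssucc_p(s)$ without repetition as $\seq{t_\nu}{\nu<\kappa}$. For a large regular $\chi$, take $N\prec H(\chi)$ of size $\kappa$ such that ${}^{<\kappa}N\subseteq N$ and $V_\kappa\cup\{\kappa,\theta,\P,p,\dot x\}\subseteq N$. Enumerate $N\cap\theta$ as $\seq{\alpha_\zeta}{\zeta<\kappa}$, and let $\dot z$ name the function $\zeta\mapsto\dot x(\alpha_\zeta)$. Each proper initial segment of the enumeration is in $N$.

\smallskip
\noindent\emph{Step 1: the values available above one successor.}
Fix $\nu<\kappa$. By Proposition~\ref{prop-closed}, Lemma~\ref{lem-step}(3), and elementarity, there is a $\le^*$-descending sequence $\seq{r_\beta}{\beta<\kappa}$ of elements of $N$ such that $r_\beta\le^*p\rest t_\nu$ and $r_\beta$ decides $\dot z\rest\beta$. Let $z_\nu\in{}^\kappa2$ be the union of the decided values. Define
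\[
K_\nu=\{(\stem(q),\zeta):q\le p\rest t_\nu\text{ and }q\Vdash\Delta(\dot z,z_\nu)=\zeta\}.
\]
For a club $C$, let $K_\nu(C)$ be the set of $\zeta$ such that $(t,\zeta)\in K_\nu$ for some $t$ with $t\setminus t_\nu\subseteq C$.

Each $K_\nu(C)$ is unbounded in $\kappa$. To see this, let $\beta<\kappa$ and take two conflicting extensions of $r_\beta[C]$. Their stems are in $N$. By elementarity, $r_\beta$ has two extensions with these same stems that conflict at an ordinal $\alpha_\zeta\in N$. One of them forces $\dot z(\zeta)\ne z_\nu(\zeta)$. By Lemma~\ref{lem-step}(3), it has a $\le^*$-extension deciding $\Delta(\dot z,z_\nu)$. The decided value is in $K_\nu(C)\setminus\beta$.

\smallskip
\noindent\emph{Step 2: finding many options.}
Call $Z\subseteq\kappa$ \emph{$\nu$-positive} if it meets $K_\nu(C)$ for every club $C$. Since $K_\nu\subseteq V_\kappa$, we have $K_\nu\in V_0$. In $V_0$, choose $\zeta_i\in K_\nu(C_i)\setminus\min C_i$ for $i\in I$, and let
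\[
W_\nu=\{Z\subseteq\kappa:\zeta_i\in Z\text{ for most }i\}.
\]
This is a $\kappa$-complete ultrafilter on $\kappa$, in $V$ as well as in $V_0$. By (D1), it is nonprincipal and contains every $K_\nu(C)$. In particular, its members are $\nu$-positive.

Every $R\in W_\nu$ has a $\nu$-positive subset that is not in $W_\nu$. Otherwise
\[
W_\nu=\{Z\subseteq\kappa:Z\cap R\text{ is $\nu$-positive}\},
\]
so $W_\nu$ is definable over $V_{\kappa+1}$ from $K_\nu$ and $R$. The ultrapower of $V$ by $W_\nu$ contains $V_{\kappa+1}$, so it would contain $W_\nu$. But no measure belongs to its own ultrapower \cite[Lemma 17.9]{Jech}.

Thus we can remove a $\nu$-positive set from $R$ and remain in $W_\nu$. By $\kappa$-completeness this can be repeated $\kappa$ times. Hence every $R\in W_\nu$ has $\kappa$ pairwise disjoint $\nu$-positive subsets.

\smallskip
\noindent\emph{Step 3: the sweep.}
For $\xi<\kappa$ and $Z\subseteq\kappa$, let
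\[
O_\xi(Z)=\{z\in{}^\kappa2:z\ne z_\xi\text{ and }\Delta(z,z_\xi)\in Z\}.
\]
Say that $(\xi,Z)$ \emph{blocks} $\nu$ if either $z_\nu\in O_\xi(Z)$, or else $z_\nu=z_\xi$ and $Z\in W_\nu$. We need two observations.
\begin{enumerate}[(i)]
\item If $Z\cap Z'=\emptyset$, then $(\xi,Z)$ and $(\xi,Z')$ do not both block $\nu$.
\item If $(\xi,Z)$ does not block $\nu$, then $O_\nu(R)\cap O_\xi(Z)=\emptyset$ for some $R\in W_\nu$.
\end{enumerate}
The first is immediate. For the second, take $R=\kappa\setminus Z$ if $z_\nu=z_\xi$. Otherwise let $R$ be the set of ordinals in $\kappa$ above $\Delta(z_\nu,z_\xi)$. Then every $z\in O_\nu(R)$ satisfies $\Delta(z,z_\xi)=\Delta(z_\nu,z_\xi)\notin Z$.

We think of $\sigma\in{}^\nu\kappa$ as a record of the options taken at the first $\nu$ successors. By recursion on $\nu<\kappa$, we define for each such $\sigma$ pairwise disjoint sets $\seq{Z_{\sigma,\eta}}{\eta<\kappa}$. Call the pairs $(\xi,Z_{\sigma\rest\xi,\sigma(\xi)})$ for $\xi<\nu$ the \emph{choices of $\sigma$}. If some choice of $\sigma$ blocks $\nu$, let $Z_{\sigma,\eta}=\emptyset$ for all $\eta$. Otherwise, by (ii) and $\kappa$-completeness, there is $R\in W_\nu$ such that $O_\nu(R)\cap O_\xi(Z)=\emptyset$ for every choice $(\xi,Z)$ of $\sigma$. In this case, use Step~2 to let the $Z_{\sigma,\eta}$ be pairwise disjoint $\nu$-positive subsets of $R$.

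For each $\nu<\kappa$, define $e_\nu:{}^{<\kappa}\kappa\to\kappa$ as follows. If there is $\eta$ such that $(\dom\sigma,Z_{\sigma,\eta})$ blocks $\nu$, then it is unique by (i), and we let $e_\nu(\sigma)=\eta$. Otherwise let $e_\nu(\sigma)=0$. Define $\nu(i)$ by $b^s_p(i)=t_{\nu(i)}$, putting $\nu(i)=0$ if $b^s_p(i)\notin\ssucc_p(s)$. The sequence $\seq{e_\nu}{\nu<\kappa}$ is in $V_0$, and hence so is $\seq{e_{\nu(i)}}{i\in I}$. By (D2) there is $g:{}^{<\kappa}\kappa\to\kappa$ that is everywhere different from $e_{\nu(i)}$ for most $i$.

Now sweep through the successors, always taking the option recommended by $g$. That is, define $f(\nu)=g(f\rest\nu)$ by recursion, and let $Z_\nu=Z_{f\rest\nu,f(\nu)}$. By construction, the sets $O_\nu(Z_\nu)$ are pairwise disjoint. If $(\xi,Z_\xi)$ blocks $\nu$, then $e_\nu(f\rest\xi)=f(\xi)=g(f\rest\xi)$. So for most $i$, no $(\xi,Z_\xi)$ blocks $\nu(i)$, and therefore $Z_{\nu(i)}$ is $\nu(i)$-positive.

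\smallskip
\noindent\emph{Step 4: the condition.}
Let $D$ be the set of $q$ such that, for some $\nu<\kappa$ and $\zeta\in Z_\nu$, we have $q\le p\rest t_\nu$ and $q\Vdash\Delta(\dot z,z_\nu)=\zeta$. For most $i$, the set $Z_{\nu(i)}$ meets $K_{\nu(i)}(C_i)$, and $t_{\nu(i)}\setminus s\subseteq C_i$. This gives the hypothesis of Lemma~\ref{lem-step}(1). Let $p'$ be the resulting condition.

If $\nu$ and $\zeta$ witness $q\in D$, then $q$ decides $\dot z\rest(\zeta+1)$, and every element of ${}^\kappa2$ extending the decided value is in $O_\nu(Z_\nu)$. So members of $D$ associated with distinct $\nu$ decide incomparable initial segments of $\dot z$, and hence they conflict. Thus $p'$ is as required.
\end{proof}

The claim separates the old successors of $s$, but it may replace each of them by many new ones. Closure allows us to catch up.

\begin{claim}\label{claim-separate}
Let $p$ have stem $s$. There is $r\le^*p$ such that $r\rest t$ and $r\rest u$ conflict for all distinct $t,u\in\ssucc_r(s)$.
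\end{claim}

\begin{proof}
Let $p_0=p$, obtain $p_{n+1}$ from $p_n$ by Claim~\ref{claim-sweep}, and let $r=\bigwedge_{n<\omega}p_n$. For $t\in\ssucc_r(s)$, let $t^n$ be the member of $\ssucc_{p_n}(s)$ that $t$ extends. The sequence $\seq{t^n}{n<\omega}$ is $\sqsubseteq$-increasing, and its limit belongs to every $T_{p_n}$. So the limit is in $T_r$ and must be $t$. If $t\ne u$, it follows that $t^n\ne u^n$ for some $n$. Then $p_{n+1}\rest t^{n+1}$ and $p_{n+1}\rest u^{n+1}$ conflict, and so do their extensions $r\rest t$ and $r\rest u$.
\end{proof}

By Claim~\ref{claim-separate}, Lemma~\ref{lem-fusion}, and genericity, there is $q\in G$ such that, for every $s\in T_q$, the conditions $q\rest t$ for $t\in\ssucc_q(s)$ pairwise conflict. Let $\seq{s_\nu}{\nu<\kappa}$ list the initial segments of $C_G$ in $T_q$, as in Proposition~\ref{prop-generic}. We can recover this sequence in $V[x]$. It starts at $\stem(q)$ and is continuous, and $s_{\nu+1}$ is the unique $t\in\ssucc_q(s_\nu)$ such that every value of $\dot x$ decided by $q\rest t$ agrees with $x$. Hence $C_G\in V[x]$.
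\end{proof}

Combining the last two subsections gives the negative answer.

\begin{theorem}\label{thm-main}
If a supercompact cardinal is consistent, then there is a model $V$ with a measurable cardinal $\kappa$ such that $2^\kappa=\kappa^+$ and the following holds. There is a ${<}\kappa$-closed forcing that preserves all cofinalities and whose generic extensions $V[G]$ contain a $\kappa$-real $d$ such that:
\begin{enumerate}
\item $d$ is dominating over $V$;
\item every $\kappa$-real of $V[G]$ is in $V[d]$;
\item $d\in V[x]$ for every set of ordinals $x\in V[G]\setminus V$.
\end{enumerate}
In particular, $V[d]$ is a minimal extension of $V$, and $V[G]$ contains no Cohen $\kappa$-real over $V$.
\end{theorem}

\begin{proof}
By \cite{Laver1978}, we can start with a supercompact $\kappa$ that remains supercompact after any ${<}\kappa$-directed closed forcing. Add $\lambda$ Cohen subsets of $\kappa$, where $\lambda$ is a strong limit cardinal of cofinality $\kappa^+$. Then $\kappa$ is supercompact and $2^\kappa=\lambda$ is singular. By Lemma~\ref{lem-getDUP}, a further extension $V_0$ satisfies $\DUP(\kappa)$. Define $\P$ in $V_0$, and let $V$ be an extension of $V_0$ by $\Col(\kappa^+,|\P|+2^\kappa)$. This adds no $\kappa$-sequences, so the results above apply. In $V$ we have $|\P|\le\kappa^+=2^\kappa$, and the image of $\cU$ under $i\mapsto\min C_i$ witnesses that $\kappa$ is measurable.

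The forcing $\P$ preserves the regular cardinals up to $\kappa$ by Proposition~\ref{prop-closed}, it preserves $\kappa^+$ by Proposition~\ref{prop-reading}, and it preserves larger regular cardinals because of its size. Let $d(\alpha)=\min(C_G\setminus(\alpha+1))$, so that $V[d]=V[C_G]$. Then (1), (2), and (3) follow from Proposition~\ref{prop-generic}, Proposition~\ref{prop-reading}, and Lemma~\ref{lem-minimal} respectively.

Finally, suppose that $c\in V[G]$ is Cohen over $V$. Let $c_0$ and $c_1$ be its restrictions to the even and the odd ordinals. These are mutually generic, so $c_0\notin V$ and $c_1\notin V[c_0]$. But (2) and (3) give $c_1\in V[d]\subseteq V[c_0]$, a contradiction.
\end{proof}

\subsection{Remaining Questions}

The principle $\DUP(\kappa)$ implies that $\kappa$ is measurable. For an arbitrary counterexample with $\kappa^{<\kappa}=\kappa$, our positive results rule out only successor cardinals and those inaccessibles at which $\diamondsuit^*(\kappa\cap\cof(\omega))$ holds.

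\begin{question}
What is the consistency strength of an inaccessible $\kappa$ together with a ${<}\kappa$-closed forcing that adds a dominating $\kappa$-real and no Cohen $\kappa$-real? Can $\kappa$ be the least inaccessible?
\end{question}

Most applications of Laver forcing come from iterating it. Our forcing depends on an ultrafilter from the ground model, so even a second step would require a new idea.

\begin{question}
Can $\DUP(\kappa)$ hold after forcing with $\P$? If so, can forcings of this kind be iterated with supports of size $\kappa$ without adding Cohen $\kappa$-reals?
\end{question}

\end{document}
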